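\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Fourth moment and Breuer--Major theorems in Banach spaces]{The Fourth Moment and Breuer--Major Theorems in Arbitrary Banach Spaces}
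\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the fourth moment theorem in every separable Banach space. A sequence in a fixed Banach-valued Wiener chaos converges in law to a Gaussian random element if and only if its covariance operators converge strongly and the fourth moments of its norm and of its one-dimensional marginals converge to their Gaussian values. No tightness is assumed, and nothing is required of the geometry of the space. The proof combines a Malliavin--Stein bound for the Wasserstein distance, valid for every norm, with a dimension-free estimate of vector-valued contractions by a scalar fourth cumulant. For fractional Brownian limits in the uniform norm we determine the optimal quantitative form of the theorem. We also show that the Breuer--Major theorem holds for a Banach-valued function, or for a class of functions, whenever the central limit theorem holds for independent samples and the spectral measure is not purely singular. The spectral condition is automatic for Hermite ranks one and two, and it cannot be removed for any higher rank.
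\end{abstract}
\maketitle

\section{Introduction}

The fourth moment theorem of Nualart and Peccati~\cite{NP05} states that normalized multiple Wiener--It\^o integrals of a fixed order are asymptotically Gaussian exactly when their fourth moments tend to three. Peccati and Tudor~\cite{PT05} extended it to random vectors, and Nourdin and Rosi\'nski~\cite{NR14} showed that the fourth moment of the Euclidean norm suffices. Its reformulation through the Malliavin derivative~\cite{NOL08} led to the Malliavin--Stein method~\cite{NP09,NP12}. The standard application of this circle of ideas is the Breuer--Major theorem~\cite{BM83} on nonlinear functionals of stationary Gaussian sequences.

For stochastic processes, these results identify the finite-dimensional limits and leave tightness open. Bourguin and Campese~\cite{BC20} began the search for an infinite-dimensional fourth moment theorem in the setting of Hilbert spaces. The smooth distance used there turned out not to metrize weak convergence~\cite{BBCP25}, and D\"uker and Zoubouloglou~\cite{DZ25} proved the Hilbert-space theorem under trace-class convergence of the covariances. They also proved a Hilbert-valued Breuer--Major theorem~\cite{DZ24}. For uniform norms, versions of the Breuer--Major theorem are known under entropy conditions~\cite{Arc94} and for the empirical distribution function~\cite{CM96}.

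In~\cite{BC25}, Bourguin and Campese constructed a carr\'e du champ $\Gamma_\pi$ for random elements of a general Banach space $E$, with values in the projective tensor product $E\widehat\otimes_\pi E$. They showed that
\[
\Delta(X,Z)=\E\norm{\Gamma_\pi(X,-L^{-1}X)-Q_Z}_\pi
\]
controls the difference between $X$ and a Gaussian element $Z$ with covariance tensor $Q_Z$ on smooth test functions. On Skorokhod space they deduced a bounded-Lipschitz estimate, in which tightness enters through separate regularization errors. That work does not relate $\Delta$ to moments or characterize convergence in law.

Two Hilbertian tools are missing in a Banach space. The first is Pythagoras' theorem, which turns convergence of norms into tightness. It has substitutes for norms of Kadec--Klee type (compare~\cite{DGL81}), but for the supremum norm the conclusion fails for general random elements (Remark~\ref{rem:examples}). The second is the Wiener--It\^o isometry. Without Pisier's property $(\alpha)$, an operator acting jointly on several variables of a kernel need not be bounded on the corresponding chaos, so the usual estimates of contractions are unavailable.

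\medskip
\noindent\textbf{Main contributions.} We show that the fourth moment theorem nevertheless holds for every norm. Write $R_X\ell=\E(\ell(X)X)$, $\ell\in E^*$, for the covariance operator of a centered random element $X$.

\begin{theorem}[Fourth moment theorem]\label{thm:main}
Let $E$ be a separable Banach space, let $\cL\subseteq E^*$ separate the points of $E$, and let $p\geq1$. Let $(F_n)$ be a sequence in the $E$-valued Wiener chaos of order $p$, and let $Z$ be a centered Gaussian random element of $E$. Consider the condition
\begin{equation}\label{eq:C}
\norm{R_{F_n}\ell-R_Z\ell}\to0\qquad\text{for every }\ell\in\cL.
\end{equation}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $F_n\to Z$ in law in $E$.
\item Condition~\eqref{eq:C} holds, $\E\,\ell(F_n)^4\to\E\,\ell(Z)^4$ for every $\ell\in\cL$, and $\E\norm{F_n}^4\to\E\norm{Z}^4$.
\item Condition~\eqref{eq:C} holds, and the real random variables $\norm{F_n}$ converge in law to $\norm{Z}$.
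\item $\Delta(F_n,Z)\to0$ and $\E\norm{F_n}\to\E\norm{Z}$.
\end{enumerate}
\end{theorem}

For continuous processes on a compact metric space, one can take for $\cL$ the point evaluations. The functional central limit theorem in the uniform topology is then equivalent to
\[
\sup_s\abs{\E(F_n(s)F_n(t))-\E(Z(s)Z(t))}\to0,\qquad \E F_n(t)^4\to\E Z(t)^4
\]
for every $t$, together with $\E\sup_tF_n(t)^4\to\E\sup_tZ(t)^4$. For $p=1$, that is, for sequences of Gaussian measures, criteria of this kind go back to Chevet~\cite{Che83}; see also~\cite[Section~3.8]{Bog98}.

None of the three conditions in (ii) can be omitted. The condition on the norm in (iv) can be omitted precisely when $E$ has type~2 (Proposition~\ref{prop:type}). The proof is also quantitative. If the limit is a fractional Brownian motion of index $H$ and the three discrepancies are uniformly at most $\eta$, then the Wasserstein distance for the uniform norm is $O((\log 1/\eta)^{-H})$, and this order is optimal (Theorem~\ref{thm:rate}).

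Each of the missing tools is replaced by a new estimate. Theorem~\ref{thm:wass} bounds the Wasserstein distance between $Z$ and any centered $X\in\mathbb D^{1,2}(E)$. It involves $X$ only through $\E\norm X-\E\norm Z$ and the action of the carr\'e du champ on finitely many functionals. Theorem~\ref{thm:contr} states that, for an $E$-valued integral $F$ and a real integral $\xi$ of the same order $p$,
\begin{equation}\label{eq:key}
\norm{\Gamma(F,-L^{-1}\xi)-\E(\xi F)}_{L^2}\leq C_p\,\kappa_4(\xi)^{1/4}\norm{F}_{L^2}.
\end{equation}
Here $\kappa_4$ is the fourth cumulant, and $C_p$ does not depend on $E$.

Our second result concerns the Breuer--Major model. There, tightness can be reduced entirely to the independent case.

\begin{theorem}[Breuer--Major theorem]\label{thm:bm}
Let $(G_k)$ be a stationary standard Gaussian sequence with covariance $\rho\in\ell^m(\Z)$, where $m\in\N$. If $m\geq3$, assume that its spectral measure is not purely singular. Let $E$ be a separable Banach space, and let $\varphi\colon\R\to E$ be a Borel function of Hermite rank at least $m$. If independent copies of $\varphi(G_0)$ satisfy the central limit theorem in $E$, then $n^{-1/2}\sum_{k=1}^n\varphi(G_k)$ converges in law in $E$ to a Gaussian random element.

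For every $m\geq3$, the statement is false in $E=c_0$ without the spectral assumption.
\end{theorem}

The same holds for every countable Donsker class of functions of rank at least $m$, with no entropy condition (Theorem~\ref{thm:donsker}). The proof is independent of Theorem~\ref{thm:main} and uses the solution of the Kadison--Singer problem~\cite{MSS15}.

Section~\ref{sec:prelim} collects the background. The Wasserstein bound is proved in Section~\ref{sec:wass} and the contraction estimate in Section~\ref{sec:contr}. Section~\ref{sec:fmt} contains the proof of Theorem~\ref{thm:main} and the results on its sharpness. Section~\ref{sec:bm} treats the Breuer--Major theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}
Throughout, $E$ is a real separable Banach space and $\norm X_{L^s}=(\E\norm X^s)^{1/s}$. The covariance tensor $Q_X=\E(X\otimes X)$ of a centered $X$ satisfies $\norm{Q_X}_\pi\leq\E\norm X^2$. For a centered real random variable we put $\kappa_4(\xi)=\E\xi^4-3(\E\xi^2)^2$. The Wasserstein distance is
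\[
\dW(X,Y)=\sup\{\abs{\E h(X)-\E h(Y)}\colon h\colon E\to\R\text{ is $1$-Lipschitz}\},
\]
and convergence in $\dW$ implies convergence in law. The letters $N,N',N_1,N_2,\dots$ denote independent standard normal variables, and $\epsilon,\epsilon_1,\epsilon_2,\dots$ independent random signs. Constants may change from line to line, and $C_p$ depends only on $p$.

\subsection{Gaussian measures}
We refer to~\cite{Bog98} for the following facts. Let $Z$ be a centered Gaussian element of $E$. Then $\P(\norm Z\leq\varepsilon)>0$ for all $\varepsilon>0$, and $\norm Z_{L^q}\leq C\sqrt q\norm Z_{L^2}$ for $q\geq2$. If $Z'$ is centered Gaussian and $\E\,\ell(Z')^2\leq\E\,\ell(Z)^2$ for all $\ell\in E^*$, then Anderson's inequality gives
\begin{equation}\label{eq:anderson}
\P(\norm{Z'}\leq\varepsilon)\geq\P(\norm Z\leq\varepsilon),\qquad \E\norm{Z'}^s\leq\E\norm Z^s\qquad(\varepsilon,s>0).
\end{equation}

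We call $\ell_1,\dots,\ell_d\in E^*$ a \emph{$Z$-orthonormal system} if $\E(\ell_j(Z)\ell_k(Z))=\delta_{jk}$. To such a system we attach
\[
z_k=R_Z\ell_k,\qquad \Pi x=\sum_{k=1}^d\ell_k(x)z_k.
\]
Since $\ell_j(z_k)=\delta_{jk}$, the operator $\Pi$ is a projection. The elements $\Pi Z$ and $Z-\Pi Z$ are independent, and $\Pi Z=\E(Z\mid\ell_1(Z),\dots,\ell_d(Z))$.

\begin{lemma}\label{lem:proj}
If $\cL\subseteq E^*$ separates points, then its linear span contains $Z$-orthonormal systems with $\norm{Z-\Pi Z}_{L^2}$ arbitrarily small.
\end{lemma}

\begin{proof}
By the Lindel\"of property of $E\setminus\{0\}$, some sequence in $\cL$ separates points. It therefore generates the Borel $\sigma$-field. Apply the Gram--Schmidt procedure for the form $\E(\ell(Z)\ell'(Z))$, discarding null vectors, and use martingale convergence in $L^2(\Omega;E)$.
\end{proof}

\subsection{Malliavin calculus and Banach-valued Wiener chaos}
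We follow~\cite{Maa10} and~\cite[Sections~2 and~3]{BC25}. Let $W$ be an isonormal process over an infinite-dimensional separable Hilbert space $\HH$. The derivative $DX$ of $X\in\mathbb D^{1,2}(E)$ belongs to $L^2(\Omega;\gamma(\HH,E))$, and smooth elements with finite-dimensional range are dense in $\mathbb D^{1,2}(E)$. For an orthonormal basis $(\mathfrak h_i)$ of $\HH$, the projective carr\'e du champ is $\Gamma_\pi(X,Y)=\sum_iDX\mathfrak h_i\otimes DY\mathfrak h_i$. By~\cite[Lemma~3.1]{BC25},
\begin{equation}\label{eq:gammapi}
\norm{\Gamma_\pi(X,Y)}_\pi\leq\norm{DX}_\gamma\norm{DY}_\gamma .
\end{equation}
For real $\xi\in\mathbb D^{1,2}$ we have $\Gamma(X,\xi)=DX(D\xi)\in E$. We abbreviate
\[
\Gamma_X\ell=\Gamma(X,-L^{-1}\ell(X)),\qquad\ell\in E^*.
\]
This is linear in $\ell$, and $X\mapsto\Gamma_X\ell$ is continuous from $\mathbb D^{1,2}(E)$ to $L^1(\Omega;E)$. Applying $\ell$ to the second tensor factor gives
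\begin{equation}\label{eq:weaker}
\E\norm{\Gamma_X\ell-R_Z\ell}\leq\norm\ell\,\Delta(X,Z).
\end{equation}

A finite-rank kernel of order $p$ is a $p$-linear map $f\colon(\R^n)^p\to E$, where $\R^n$ is identified with a subspace of $\HH$. The space $\gamma^p(\HH,E)$ is the completion of these kernels for the norm
\[
\norm f_{\gamma^p}=\norm{f(g_1,\dots,g_p)}_{L^2},
\]
where $g_1,\dots,g_p$ are independent standard Gaussian vectors. The chaos $\mathcal H_p(E)$ consists of the integrals $F=I_p(f)$ of symmetric kernels. For $1\leq s<\infty$,
\begin{equation}\label{eq:equiv}
\norm F_{L^s}\asymp\norm{f(g_1,\dots,g_p)}_{L^s}\asymp\norm f_{\gamma^p}\asymp\norm{DF}_{L^2},
\end{equation}
with constants depending only on $p$ and $s$. This is~\cite[Theorem~3.2]{Maa10} together with the Kahane--Khintchine inequality; the last comparison uses $DF=pI_{p-1}(f)$. Also $-L^{-1}F=F/p$.

Let $\xi=I_p(c)$ with a symmetric real kernel $c$. The contraction $f\otimes_rc$ over $r$ variables is a bounded bilinear function of $(f,c)$ with values in $\gamma^{2p-2r}(\HH,E)$, and symmetrization does not increase its norm. By~\cite[Section~5]{BC25},
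\begin{equation}\label{eq:expansion}
\Gamma(F,-L^{-1}\xi)-\E(\xi F)=\sum_{r=1}^{p-1}p\,(r-1)!\binom{p-1}{r-1}^2I_{2p-2r}(f\widetilde\otimes_rc).
\end{equation}

We need two scalar estimates for $p\geq2$. First, by~\cite[Lemma~5.2.4]{NP12},
\begin{equation}\label{eq:cumulant}
\max_{1\leq r<p}\norm{c\otimes_rc}^2\leq\kappa_4(\xi)\leq C_p\max_{1\leq r<p}\norm{c\otimes_rc}^2 .
\end{equation}
Second, let $\norm c_{r,\op}$ be the norm of $c$ as an operator from $\HH^{\otimes r}$ to $\HH^{\otimes(p-r)}$. The lower bound in~\cite[Theorem~1]{Lat06} and Gaussian decoupling~\cite[Theorem~2.2]{AG93} give
\begin{equation}\label{eq:latala}
q\,\norm c_{r,\op}\leq C_p\norm\xi_{L^q},\qquad q\geq2,\quad 1\leq r<p.
\end{equation}

\section{Bounds in the Wasserstein metric via small ball probabilities}\label{sec:wass}

In this section $X\in\mathbb D^{1,2}(E)$ is centered, $Z$ is a centered Gaussian element independent of $W$, and $\ell_1,\dots,\ell_d$ is a $Z$-orthonormal system. We put
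\begin{equation}\label{eq:atheta}
Y=X-\Pi X,\qquad a=\E\norm{Z-\Pi Z},\qquad\theta=2(1+\norm\Pi)\sum_{k=1}^d\E\norm{\Gamma_X\ell_k-R_Z\ell_k}.
\end{equation}

We first show that $\Pi X$ can be replaced by a Gaussian element independent of the remainder $Y$, without assuming that $Y$ is small. Integration by parts was used to measure asymptotic independence by Pimentel~\cite{Pim22} and Tudor~\cite{Tud25}. In the version below, no smoothing takes place outside the range of $\Pi$, so the geometry of $E$ plays no role.

\begin{proposition}\label{prop:split}
One has $\dW(X,\Pi Z+Y)\leq\theta$. Consequently,
\begin{equation}\label{eq:triangle}
\dW(X,Z)\leq\theta+a+\E\norm Y.
\end{equation}
\end{proposition}

\begin{proof}
Both sides of the first inequality are continuous in $X\in\mathbb D^{1,2}(E)$. We may thus assume that $X$ takes values in a finite-dimensional subspace $E_0$ containing $z_1,\dots,z_d$. By convolution on $E_0$, it suffices to consider smooth test functions $h\colon E_0\to\R$ with $\norm{h'}\leq1$ and bounded second derivative.

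Write $\xi_k=\ell_k(X)$, $N_k=\ell_k(Z)$ and $V_k=\Gamma_X\ell_k-z_k$. For $0\leq t\leq\pi/2$, set
\[
A_t=\Id-(1-\cos t)\Pi,\qquad X_t=A_tX+\sin t\,\Pi Z.
\]
Then $X_0=X$, $X_{\pi/2}=\Pi Z+Y$, and
\[
\frac{d}{dt}\E h(X_t)=\sum_k\E\big((\cos t\,N_k-\sin t\,\xi_k)\,h'(X_t)z_k\big).
\]
For every integrable $E_0$-valued $V$ that is measurable with respect to $W$, integration by parts in $N_k$ gives
\begin{equation}\label{eq:ibp}
\E(N_k\,h'(X_t)V)=\sin t\;\E h''(X_t)(z_k,V).
\end{equation}
Malliavin integration by parts, conditionally on $Z$, and the identity $A_tz_k=\cos t\,z_k$ give
\[
\E(\xi_k\,h'(X_t)z_k)=\E h''(X_t)(z_k,A_t\Gamma_X\ell_k)=\cos t\;\E h''(X_t)(z_k,z_k)+\E h''(X_t)(z_k,A_tV_k).
\]
By~\eqref{eq:ibp} with $V=z_k$, the terms containing $h''(X_t)(z_k,z_k)$ cancel. Using~\eqref{eq:ibp} with $V=A_tV_k$, we obtain
\[
\frac{d}{dt}\E h(X_t)=-\sin t\sum_k\E h''(X_t)(z_k,A_tV_k)=-\sum_k\E(N_k\,h'(X_t)A_tV_k).
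\]
The right-hand side is at most $(1+\norm\Pi)\sum_k\E\norm{V_k}$ in absolute value. Integrating in $t$ proves the first claim, and~\eqref{eq:triangle} follows from the triangle inequality.
\end{proof}

It remains to estimate $Y$. Adding an independent centered term never decreases the expected norm. On the event that $\Pi Z$ is small, it increases it by almost $\E\norm Y$. This yields the following bound.

\begin{theorem}[Wasserstein bound]\label{thm:wass}
With the notation~\eqref{eq:atheta}, for every $\varepsilon>0$,
\begin{equation}\label{eq:w1}
\dW(X,Z)\leq2\varepsilon+\frac{(\E\norm X-\E\norm Z)_++2(a+\theta)}{\P(\norm Z\leq\varepsilon)}.
\end{equation}
Moreover, for every $T\geq\varepsilon$,
\begin{equation}\label{eq:w4}
\dW(X,Z)\leq2\varepsilon+\frac{(\E\norm X^4-\E\norm Z^4)_++T^{-1}\E\norm Z^5+8T^3(a+\theta)}{4\varepsilon^3\,\P(\norm Z\leq\varepsilon)}.
\end{equation}
\end{theorem}

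\begin{proof}
Let $\psi$ be a convex $C^1$ function on $[0,\infty)$ with $0\leq\psi'\leq\lambda$ and $\psi'(\varepsilon)>0$. For $z\in E$, put
\[
u(z)=\E\psi(\norm{z+Y})-\psi(\norm z).
\]
Since $Y$ is centered, Jensen's inequality gives $u\geq0$. If $\norm z\leq\varepsilon$, the tangent line of $\psi$ at $\varepsilon$ gives
\[
u(z)\geq\psi'(\varepsilon)(\E\norm{z+Y}-\varepsilon)\geq\psi'(\varepsilon)(\E\norm Y-2\varepsilon).
\]
By~\eqref{eq:anderson}, the independence of $Y$ and $Z$, and Proposition~\ref{prop:split},
\begin{align*}
\psi'(\varepsilon)\,\P(\norm Z\leq\varepsilon)\,(\E\norm Y-2\varepsilon)_+&\leq\E u(\Pi Z)=\E\psi(\norm{\Pi Z+Y})-\E\psi(\norm{\Pi Z})\\
&\leq\E\psi(\norm X)-\E\psi(\norm Z)+\lambda(\theta+a).
\end{align*}
Insert this in~\eqref{eq:triangle} and use $\psi'(\varepsilon)\P(\norm Z\leq\varepsilon)\leq\lambda$. We get
\[
\dW(X,Z)\leq2\varepsilon+\frac{\E\psi(\norm X)-\E\psi(\norm Z)+2\lambda(a+\theta)}{\psi'(\varepsilon)\,\P(\norm Z\leq\varepsilon)}.
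\]
The choice $\psi(t)=t$ gives~\eqref{eq:w1}. For~\eqref{eq:w4}, take $\psi(t)=t^4$ on $[0,T]$, continued along its tangent at $T$. Then $\lambda=4T^3$ and $t^4-t^5/T\leq\psi(t)\leq t^4$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\cL\subseteq E^*$ separate points. Let $X_n\in\mathbb D^{1,2}(E)$ be centered, with $\Gamma_{X_n}\ell\to R_Z\ell$ in $L^1(\Omega;E)$ for every $\ell\in\cL$. If $\limsup_n\E\norm{X_n}^s\leq\E\norm Z^s$ for $s=1$ or for $s=4$, then $\dW(X_n,Z)\to0$.
\end{corollary}

\begin{proof}
For a fixed system in the span of $\cL$, linearity gives $\theta\to0$ as $n\to\infty$. In~\eqref{eq:w1} or~\eqref{eq:w4}, first let $n\to\infty$. Then let $a\to0$ by Lemma~\ref{lem:proj}, then $T\to\infty$, and finally $\varepsilon\to0$.
\end{proof}

\section{Contraction bounds on Wiener chaos}\label{sec:contr}

Corollary~\ref{cor:criterion} asks for convergence of $\Gamma_{F_n}\ell$ in the norm of $E$, while the scalar theory only controls its coordinates. We close this gap by expressing a contraction through a random matrix. The estimate needed for that matrix is an elementary case of the iterated noncommutative Khintchine inequality of Haagerup and Pisier~\cite{HP93}.

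\begin{lemma}\label{lem:matrix}
Let $c$ be a symmetric real $p$-linear form on $\R^n$, where $p\geq2$. Let $M$ be the matrix $c(\cdot,\cdot,g_3,\dots,g_p)$, where the $g_j$ are independent standard Gaussian vectors. Then
\[
\E\norm M_\op^4\leq3^{p-2}\max_{1\leq r<p}\norm{c\otimes_rc}^2.
\]
\end{lemma}

\begin{proof}
For a rectangular matrix $A$, put $S(A)=\tr((AA^{\mathsf T})^2)\geq\norm A_\op^4$. For matrices $A_k$ of equal size, Wick's formula gives
\[
\E S\Big(\sum_kN_kA_k\Big)=\tr\Big(\Big(\sum_kA_kA_k^{\mathsf T}\Big)^2\Big)+\tr\Big(\Big(\sum_kA_k^{\mathsf T}A_k\Big)^2\Big)+\sum_{k,l}\tr\big((A_kA_l^{\mathsf T})^2\big).
\]
The third term is at most $\sum_{k,l}\norm{A_kA_l^{\mathsf T}}_{\mathrm{HS}}^2$, which equals the second. The first term is the value of $S$ at the block row formed by the $A_k$, and the second is its value at the block column. Integrating out one Gaussian vector thus gives an upper bound of three terms, in each of which the index of that vector has become a row or a column index.

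After $p-2$ steps we have $3^{p-2}$ terms $S(A)$. In each, $A$ is the array $c$ arranged with $r$ column indices and $p-r$ row indices, for some $1\leq r<p$. Then $AA^{\mathsf T}=c\otimes_rc$, so that $S(A)=\norm{c\otimes_rc}^2$.
\end{proof}

\begin{theorem}[Contraction estimate]\label{thm:contr}
Let $F=I_p(f)\in\mathcal H_p(E)$ and $\xi=I_p(c)\in\mathcal H_p(\R)$. For $1\leq r<p$,
\begin{equation}\label{eq:contr}
\norm{f\otimes_rc}_{\gamma^{2p-2r}}\leq C_p\,\kappa_4(\xi)^{1/4}\norm f_{\gamma^p}.
\end{equation}
Consequently~\eqref{eq:key} holds, and for every $\ell\in E^*$,
\begin{equation}\label{eq:gammaell}
\norm{\Gamma_F\ell-R_F\ell}_{L^2}\leq C_p\,\kappa_4(\ell(F))^{1/4}\norm F_{L^2}.
\end{equation}
\end{theorem}

\begin{proof}
By density we may assume that $f$ and $c$ are kernels on $\R^n$, with standard basis $(e_i)$. Let
\[
u=(u_1,\dots,u_{p-r}),\qquad v=(v_1,\dots,v_{p-r}),\qquad g=(g_2,\dots,g_r)
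\]
consist of independent standard Gaussian vectors. As in~\cite[Lemma~3.1]{BC25}, summation over a contracted index can be written as a Gaussian average. We do this for all contracted indices \emph{except one}:
\begin{align*}
(f\otimes_rc)(u,v)&=\sum_{i_1,\dots,i_r}f(e_{i_1},\dots,e_{i_r},u)\,c(e_{i_1},\dots,e_{i_r},v)\\
&=\E_g\sum_if(e_i,g,u)\,c(e_i,g,v)=\E_g\,f(Mv_1,g,u).
\end{align*}
Here $M_{ij}=c(e_i,g,e_j,v_2,\dots,v_{p-r})$. This matrix involves $p-2$ Gaussian vectors and, by the symmetry of $c$, has the law considered in Lemma~\ref{lem:matrix}.

Condition on all vectors other than $v_1$. Then $Mv_1$ is a Gaussian vector whose covariance is at most $\norm M_\op^2$ times the identity. Jensen's inequality, \eqref{eq:anderson} and the Cauchy--Schwarz inequality give, in this order,
\begin{align*}
\norm{f\otimes_rc}_{\gamma^{2p-2r}}^2&\leq\E\norm{f(Mv_1,g,u)}^2\leq\E\big(\norm M_\op^2\norm{f(v_1,g,u)}^2\big)\\
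&\leq(\E\norm M_\op^4)^{1/2}\,\norm{f(v_1,g,u)}_{L^4}^2.
\end{align*}
Now~\eqref{eq:contr} follows from Lemma~\ref{lem:matrix}, \eqref{eq:cumulant} and~\eqref{eq:equiv}. Inserting it in~\eqref{eq:expansion} and using~\eqref{eq:equiv} again proves~\eqref{eq:key}. The choice $\xi=\ell(F)$ gives~\eqref{eq:gammaell}.
\end{proof}

\section{The fourth moment theorem}\label{sec:fmt}

\subsection{Proof of Theorem~\ref{thm:main}}
By~\eqref{eq:equiv} and the Paley--Zygmund inequality, $\P(\norm{F_n}\geq\frac12\E\norm{F_n})\geq1/C_p$. Hence, whenever $(\norm{F_n})$ is tight, each of its moments is bounded in $n$.

\emph{(i) implies (iii).} The Skorokhod representation and the moment bounds provide copies of $F_n$ that converge to a copy of $Z$ in every $L^s(\Omega;E)$, $s<\infty$. This gives~\eqref{eq:C} and the convergence of the norms.

\emph{(iii) implies (ii).} All moments of $\norm{F_n}$ converge to those of $\norm Z$. Fix $\ell\in\cL$ and write $\ell(F_n)=I_p(c_n)$. By~\eqref{eq:C}, $\E\,\ell(F_n)^2\to\E\,\ell(Z)^2$. It remains to show that $\kappa_4(\ell(F_n))\to0$, which is trivial for $p=1$. For $1\leq r<p$ and every $q\geq2$, \eqref{eq:latala} gives
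\[
\limsup_n\norm{c_n}_{r,\op}\leq C_p\,q^{-1}\norm\ell\norm Z_{L^q}\leq C_p\,q^{-1/2}\norm\ell\norm Z_{L^2}.
\]
Letting $q\to\infty$, we find $\norm{c_n\otimes_rc_n}\leq\norm{c_n}_{r,\op}\norm{c_n}\to0$. We conclude by~\eqref{eq:cumulant}.

\emph{(ii) implies (i).} The sequence $(F_n)$ is bounded in $L^2$, and $\kappa_4(\ell(F_n))\to0$ for $\ell\in\cL$. By~\eqref{eq:gammaell} and~\eqref{eq:C},
\begin{equation}\label{eq:strong}
\Gamma_{F_n}\ell\to R_Z\ell\quad\text{in }L^2(\Omega;E),\qquad\ell\in\cL.
\end{equation}
Corollary~\ref{cor:criterion} with $s=4$ applies.

\emph{(iv) implies (i).} Use~\eqref{eq:weaker} and Corollary~\ref{cor:criterion} with $s=1$.

\emph{(i) implies (iv).} The preceding steps show that $\E\norm{F_n}\to\E\norm Z$ and that~\eqref{eq:strong} holds. Fix a $Z$-orthonormal system in the span of $\cL$. Put $Y_n=F_n-\Pi F_n$ and $b=\norm{Z-\Pi Z}_{L^2}$. Then $\norm{Y_n}_{L^2}\to b$ and $\norm{\Pi F_n}_{L^2}\to\norm{\Pi Z}_{L^2}\leq\norm Z_{L^2}$. By bilinearity,
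\[
\Gamma_\pi(F_n,-L^{-1}F_n)=\sum_{j,k}\ell_j(\Gamma_{F_n}\ell_k)\,z_j\otimes z_k+\frac1p\Gamma_\pi(Y_n,F_n)+\frac1p\Gamma_\pi(\Pi F_n,Y_n).
\]
The sum converges in $L^1$ to $\sum_kz_k\otimes z_k=Q_{\Pi Z}$, and $\norm{Q_Z-Q_{\Pi Z}}_\pi=\norm{Q_{Z-\Pi Z}}_\pi\leq b^2$. Bounding the other two terms by~\eqref{eq:gammapi} and~\eqref{eq:equiv}, we get
\[
\limsup_n\Delta(F_n,Z)\leq b^2+C_p\,b\,\norm Z_{L^2}.
\]
By Lemma~\ref{lem:proj}, $b$ can be taken arbitrarily small. \qed

\subsection{Sharpness of the conditions}

\begin{remark}\label{rem:examples}
In each of the following examples, convergence in law fails. The first three show that no condition in (ii) is redundant. The last shows that the chaos structure is needed even when all marginals are known to converge. Let $(e_i)$ be the standard basis of $c_0$.
\begin{enumerate}[(a)]
\item For $F_n=(2\log n)^{-1/2}\sum_{i\leq n}N_ie_i$ and $Z=0$, only the condition on the norm fails.
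\item For $F_n=N(e_1+e_n)$, $n\geq2$, and $Z=Ne_1$, we have $\norm{F_n}=\norm Z$, and $\ell(F_n)\to\ell(Z)$ in $L^4$ for all $\ell\in c_0^*$. Thus~\eqref{eq:C} cannot even be replaced by weak convergence.
\item Equip $\R^2$ with the $\ell^1$-norm. Let $\chi,\chi'$ be copies of $(N^2-1)/\sqrt2$, with $\chi,\chi',N,N'$ independent. Put $X=(s\chi+\sqrt{1-s^2}N,\,b\chi')$ and $Z=(N,bN')$. These vectors have the same covariance, and $X$ is a limit in law of vectors in the second chaos. We have $\E\abs\chi=2/\sqrt{\pi e}<\E\abs N$ and $\E\chi^4=15$. Hence, for small $b>0$, the difference $\E\norm X^4-\E\norm Z^4$ is negative at $s=0$ and positive at $s=1$. It vanishes for some $s$, and then only the condition on the marginals fails.
\item Let $J_n$ be uniform on $\{2,\dots,n\}$ and independent of $(N,\epsilon)$. The elements $N(e_1+\epsilon e_{J_n})$ satisfy the conditions in (ii) and (iii), with $Z=Ne_1$ and $\cL=c_0^*$, but they are not tight.
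\end{enumerate}
\end{remark}

Recall that $E$ has type~2 if, for some $\tau$, $\E\norm{\sum_iN_ix_i}^2\leq\tau^2\sum_i\norm{x_i}^2$ for all finite sequences in $E$. Using signs instead of Gaussian variables defines the same class~\cite[Chapter~9]{LT91}.

\begin{proposition}\label{prop:type}
Fix $p\geq1$. The space $E$ has type~2 if and only if, for all $(F_n)\subseteq\mathcal H_p(E)$ and all centered Gaussian $Z$, the condition $\Delta(F_n,Z)\to0$ implies $F_n\to Z$ in law.
\end{proposition}

\begin{proof}
Let $E$ have type~2 and let $Y\in\mathcal H_p(E)$. At a fixed sample point, take any representation $\Gamma_\pi(Y,Y)=\sum_ix_i\otimes y_i$ with $\norm{x_i}=\norm{y_i}$ square summable. For $\ell\in E^*$,
\[
\norm{(DY)^*\ell}_\HH^2=\sum_i\ell(x_i)\ell(y_i)\leq\frac12\sum_i\big(\ell(x_i)^2+\ell(y_i)^2\big).
\]
So~\eqref{eq:anderson} gives $\norm{DY}_\gamma^2\leq\tau^2\sum_i\norm{x_i}\norm{y_i}$. Taking the infimum and using~\eqref{eq:equiv}, we obtain
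\[
\E\norm Y^2\leq C_p\tau^2\,\E\norm{\Gamma_\pi(Y,-L^{-1}Y)}_\pi.
\]
Suppose that $\Delta(F_n,Z)\to0$, and define $Y_n$ and $b$ as in the preceding proof. Applying $(\Id-\Pi)\otimes(\Id-\Pi)$ shows that $\Gamma_\pi(Y_n,-L^{-1}Y_n)\to Q_{Z-\Pi Z}$ in $L^1$. Hence $\limsup_n\E\norm{Y_n}\leq C_p\tau b$. By~\eqref{eq:triangle} and~\eqref{eq:weaker}, $\limsup_n\dW(F_n,Z)\leq(1+C_p\tau)b$, which is arbitrarily small.

If $E$ does not have type~2, there are finite sequences $(x_{n,i})_i$ with $\sum_i\norm{x_{n,i}}^2\to0$ and $\E\norm{\sum_i\epsilon_ix_{n,i}}=1$. Put $F_n=\sum_ix_{n,i}\prod_{j=1}^pW(\mathfrak h_{i,j})$, with $(\mathfrak h_{i,j})$ orthonormal. Then $\Delta(F_n,0)\leq\sum_i\norm{x_{n,i}}^2\to0$. Conditioning on the signs of the products gives $\E\norm{F_n}\geq(2/\pi)^{p/2}$. By Theorem~\ref{thm:main}, $F_n$ does not converge to $0$ in law.
\end{proof}

\subsection{The optimal rate in the uniform norm}
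For centered random elements of $C([0,1])$, put
\[
\mathbf M(F,Z)=\sup_{s,t}\abs{\E(F(s)F(t))-\E(Z(s)Z(t))}+\sup_t\abs{\E F(t)^4-\E Z(t)^4}+\abs{\E\norm F_\infty^4-\E\norm Z_\infty^4}.
\]

\begin{theorem}\label{thm:rate}
Let $p\geq1$, $0<H<1$ and $E=C([0,1])$. Let $Z$ be a centered Gaussian element of $E$ with $Z(0)=0$ and $\E(Z(t)-Z(s))^2\leq\abs{t-s}^{2H}$. If $F\in\mathcal H_p(E)$ and $\mathbf M(F,Z)\leq\eta$, where $0<\eta\leq1/2$, then
\[
\dW(F,Z)\leq C_{p,H}(\log1/\eta)^{-H}.
\]
If $Z$ is a fractional Brownian motion of index $H$, then for every sufficiently small $\eta$ there exists $F\in\mathcal H_p(E)$ with $\mathbf M(F,Z)\leq\eta$ and $\dW(F,Z)\geq c_H(\log1/\eta)^{-H}$, where $c_H>0$.
\end{theorem}

\begin{proof}
We use two classical small ball estimates, valid for $0<\varepsilon\leq1$ (see~\cite[Sections~3 and~4]{LS01}). Talagrand's entropy bound gives $\P(\norm Z_\infty\leq\varepsilon)\geq\exp(-C\varepsilon^{-1/H})$. For fractional Brownian motion one also has $\P(\norm Z_\infty\leq\varepsilon)\leq\exp(-c\varepsilon^{-1/H})$.

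Let $(\lambda_k,u_k)$ be the eigenvalues and orthonormal eigenvectors of the covariance matrix of $(Z(j/n))_{1\leq j\leq n}$. Keep those with $\lambda_k\geq n^{-3}$, and put
\[
\ell_k(x)=\lambda_k^{-1/2}\sum_ju_k(j)\,x(j/n).
\]
This is a $Z$-orthonormal system of size at most $n$. The coefficients of each $\ell_k$ have $\ell^1$-norm at most $n^2$, and $\norm{z_k}_\infty\leq1$. Hence $\norm\Pi\leq n^3$. Since $\norm F_{L^2}\leq C$ and $\kappa_4(F(t))\leq C\eta$ for all $t$, estimate~\eqref{eq:gammaell} applied to point evaluations gives $\theta\leq Cn^6\eta^{1/4}$.

Let $J$ denote polygonal interpolation on the grid. The discarded eigenvalues sum to at most $n^{-2}$, so $\E\norm{J(Z-\Pi Z)}_\infty\leq1/n$. By~\eqref{eq:anderson} and Kolmogorov's criterion,
\[
\E\norm{(\Id-J)(Z-\Pi Z)}_\infty\leq\E\norm{Z-JZ}_\infty\leq Cn^{-H/2}.
\]
Thus $a\leq Cn^{-H/2}$. With $n=\lceil\eta^{-1/28}\rceil$ and $T=\eta^{-H/224}$, \eqref{eq:w4} becomes
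\[
\dW(F,Z)\leq2\varepsilon+C\varepsilon^{-3}\exp(C\varepsilon^{-1/H})\,\eta^{H/224},\qquad0<\varepsilon\leq1.
\]
Taking $\varepsilon=A(\log1/\eta)^{-H}$ with a large constant $A$ proves the upper bound. If this value exceeds one, use $\dW(F,Z)\leq C$ instead.

For the lower bound, choose $\varepsilon\leq1$ with $\exp(-c\varepsilon^{-1/H})=\eta/2$. Let $\tau_{n,1},\dots,\tau_{n,n}$ be tent functions of height one with disjoint supports in $[0,1/n]$. With $(N_i)$ independent of $Z$, put
\[
X_n=Z+\varepsilon(2\log n)^{-1/2}\sum_{i\leq n}N_i\tau_{n,i}.
\]
The first two terms of $\mathbf M(X_n,Z)$ tend to zero, and $\norm{X_n}_\infty\to\max\{\norm Z_\infty,\varepsilon\}$ in $L^4$. Therefore $\limsup_n\mathbf M(X_n,Z)\leq\P(\norm Z_\infty\leq\varepsilon)\leq\eta/2$. The test function $x\mapsto\sup_{t\leq1/n}\abs{x(t)}$ shows that $\liminf_n\dW(X_n,Z)\geq\varepsilon$.

Finally, each Gaussian element $X_n$ is a limit in law of elements of $\mathcal H_p(E)$. To see this, truncate it by Lemma~\ref{lem:proj}, and replace the finitely many normal coefficients by normalized sums of independent, identically distributed elements of $\mathcal H_p(\R)$. As in the proof of Theorem~\ref{thm:main}, this convergence can be realized in $L^4$. Both $\mathbf M$ and $\dW$ thus pass to the limit.
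\end{proof}

\section{The Breuer--Major theorem in Banach spaces}\label{sec:bm}

Let $\nu$ be the standard normal law, and let $(h_q)_{q\geq0}$ be the orthonormal Hermite polynomials. A function $f\in L^2(\nu)$ has Hermite rank at least $m$ if $\langle f,h_q\rangle=0$ for $q<m$. An $E$-valued function $\varphi$ has rank at least $m$ if every $\ell\circ\varphi$, $\ell\in E^*$, does. Let $(G_k)$ be a stationary standard Gaussian sequence with covariance $\rho(k)=\int e^{ik\omega}\mu(d\omega)$. We write
\[
S_n(f)=\frac1{\sqrt n}\sum_{k=1}^nf(G_k),\qquad S_n^*(f)=\frac1{\sqrt n}\sum_{k=1}^nf(N_k),
\]
and $\norm\cdot_\cF$ for the supremum over a class $\cF$. A pointwise bounded class of centered functions is \emph{Donsker} if $S_n^*$ converges in law in $\ell^\infty(\cF)$ to a tight limit, in the sense of~\cite{VW96}.

\begin{theorem}\label{thm:donsker}
Suppose that $\rho\in\ell^m(\Z)$ and that the absolutely continuous part of $\mu$ is nonzero. Let $\cF$ be a countable Donsker class of functions of Hermite rank at least $m$. Then $S_n$ converges in law in $\ell^\infty(\cF)$ to a tight centered Gaussian process with covariance $\sum_{k\in\Z}\E(f(G_0)g(G_k))$.
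\end{theorem}

We split the sequence into finitely many subsequences, each of which contains a white noise component. Given the other component, the summands are independent, and Poissonization compares them with a sample from $\nu$.

\begin{lemma}[Extraction of white noise]\label{lem:paving}
If the absolutely continuous part of $\mu$ is nonzero, there exist $r\in(0,1)$ and a finite partition of $\N$ such that, for each class $\Lambda$ of the partition,
\[
(G_k)_{k\in\Lambda}\overset{\mathrm{law}}=\big(rU_k+\sqrt{1-r^2}\,N_k\big)_{k\in\Lambda}.
\]
Here $(U_k)$ is a standard Gaussian sequence independent of $(N_k)$, with $\E(U_jU_k)=r^{-2}\rho(j-k)$ for $j\neq k$.
\end{lemma}

\begin{proof}
We use the Feichtinger conjecture, which is a theorem by~\cite{MSS15} and~\cite{CCLV05}. It concerns vectors $(v_k)$ in a Hilbert space with $\inf_k\norm{v_k}>0$ and $\norm{\sum a_kv_k}^2\leq C\sum\abs{a_k}^2$ for all finitely supported $(a_k)$. It states that there exist $c>0$ and a finite partition of the indices such that $\norm{\sum a_kv_k}^2\geq c\sum\abs{a_k}^2$ whenever $(a_k)$ is supported in one class.

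Let $w$ be the density of the absolutely continuous part of $\mu$. By Parseval's identity, the theorem applies to $v_k(\omega)=e^{ik\omega}\sqrt{\min\{w(\omega),1\}}$ in $L^2([-\pi,\pi])$. For real $(a_k)$ supported in one class,
\[
\sum_{j,k}a_ja_k\rho(j-k)=\int\Big|\sum_ka_ke^{ik\omega}\Big|^2\mu(d\omega)\geq\Big\|\sum_ka_kv_k\Big\|^2\geq c\sum_ka_k^2 .
\]
We may assume $c<1$, and we put $r^2=1-c$. On each class, $r^{-2}(\rho(j-k)-c\delta_{jk})$ is then a covariance with unit diagonal.
\end{proof}

\begin{proposition}[Comparison with independent samples]\label{prop:transfer}
Let $\rho$ and $\mu$ be as in Theorem~\ref{thm:donsker}. Let $\cF$ be a countable class of functions of Hermite rank at least $m$, whose envelope $\Phi=\sup_{f\in\cF}\abs f$ belongs to $L^s(\nu)$ for every $s<2$. Then
\[
\limsup_n\E\norm{S_n}_\cF\leq C_{\rho,m}\Big(\sup_{f\in\cF}\norm f_{L^2(\nu)}+\limsup_n\E\norm{S_n^*}_\cF\Big).
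\]
\end{proposition}

\begin{proof}
By the triangle inequality, it suffices to treat the sum over $\Lambda_n=\Lambda\cap[1,n]$, for one class $\Lambda$ from Lemma~\ref{lem:paving}. We may assume that $G_k=rU_k+\sqrt{1-r^2}N_k$ on $\Lambda$. Sums over $k$ run over $\Lambda_n$ unless indicated otherwise.

We have $\sup_j\sum_{k\in\Lambda}\abs{\E(U_jU_k)}^m\leq C$. The Hermite expansion and H\"older's inequality therefore give, for $g$ of rank at least $m$ and for $q\geq1$,
\begin{equation}\label{eq:variance}
\E\Big(\sum_kg(U_k)\Big)^2\leq Cn\norm g_{L^2(\nu)}^2,\qquad\E\Big(\sum_kh_q(U_k)\Big)^2\leq Cn^{2-1/m}.
\end{equation}
Given $U$, the variables $G_k$ are independent with laws $K(x,U_k)\,\nu(dx)$, where
\[
K(x,u)=\sum_{q\geq0}r^qh_q(x)h_q(u)
\]
is the Mehler kernel.

\emph{Step 1: the conditional means.} Since $\E(f(G_k)\mid U)=\sum_{q\geq m}r^q\langle f,h_q\rangle h_q(U_k)$, the first bound in~\eqref{eq:variance} yields
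\begin{equation}\label{eq:step1}
\E\Big\|\sum_k\E(f(G_k)\mid U)\Big\|_\cF\leq\sup_{f\in\cF}\norm f_{L^2(\nu)}\sum_{q\geq m}r^q\,\E\Big|\sum_kh_q(U_k)\Big|\leq C\sqrt n\sup_{f\in\cF}\norm f_{L^2(\nu)}.
\end{equation}

\emph{Step 2: Poissonization.} For a finite measure $\lambda$ on $\R$, let $\Psi(\lambda)=\E\norm{\sum_i\epsilon_if(x_i)}_\cF$, where $(x_i)$ is a Poisson process of intensity $\lambda$. Superposition, Jensen's inequality and the triangle inequality give
\begin{equation}\label{eq:Psi}
\Psi(\lambda)\leq\Psi(\lambda+\lambda')\leq\Psi(\lambda)+\int\Phi\,d\lambda'.
\end{equation}
For independent $X_k$ with laws $\lambda_k$, Le Cam's inequality states that
\[
(1-e^{-1})\,\E\Big\|\sum_k\epsilon_kf(X_k)\Big\|_\cF\leq\Psi\Big(\sum_k\lambda_k\Big).
\]
Indeed, the Poisson process consists of $P_k$ copies of each $X_k$, where the $P_k$ are Poisson of mean one. By Jensen's inequality we may drop all copies but the first, and then average over the events $\{P_k\geq1\}$.

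Put $D_n(x)=n^{-1}\sum_kK(x,U_k)$. Conditional symmetrization, Le Cam's inequality and~\eqref{eq:Psi} yield
\begin{equation}\label{eq:step2}
\E\Big\|\sum_k\big(f(G_k)-\E(f(G_k)\mid U)\big)\Big\|_\cF\leq4\,\E\Psi(nD_n\nu)\leq4\Psi(3n\nu)+4n\int\Phi\,\E(D_n-3)_+\,d\nu.
\end{equation}
The sequence $b_j=\E\norm{\sum_{i\leq j}\epsilon_if(N_i)}_\cF$ is nondecreasing and subadditive, so $b_j\leq(1+j/n)b_n$. As the functions are centered, it follows that
\begin{equation}\label{eq:depoisson}
\Psi(3n\nu)\leq4b_n\leq8\sqrt n\,\E\norm{S_n^*}_\cF.
\end{equation}

\emph{Step 3: the excess intensity.} We show that the last term in~\eqref{eq:step2} is $o(\sqrt n)$. Write $D_n=\abs{\Lambda_n}/n+A_n+B_n$, where $A_n$ collects the terms $1\leq q<m$ of the Mehler kernel and $B_n$ the terms $q\geq m$. Then
\[
(D_n-3)_+\leq(\abs{A_n}-1)_++(\abs{B_n}-1)_+\leq A_n^{2m}+\min\{\abs{B_n},B_n^2\}.
\]
By hypercontractivity and the second bound in~\eqref{eq:variance},
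\[
\E A_n(x)^{2m}\leq C(1+\abs x)^{2m^2}n^{-1}.
\]
So the contribution of $A_n$ to~\eqref{eq:step2} is $O(1)$. By the first bound in~\eqref{eq:variance}, $\E B_n(x)^2\leq Cv(x)^2/n$, where Mehler's formula gives
\[
v(x)^2=\sum_{q\geq0}r^{2q}h_q(x)^2=(1-r^4)^{-1/2}\exp\Big(\frac{r^2x^2}{1+r^2}\Big).
\]
The function $v$ belongs to $L^t(\nu)$ for all $t<1+r^{-2}$, hence for some $t>2$. Thus $\Phi v\in L^1(\nu)$, and dominated convergence gives
\[
\sqrt n\int\Phi\;\E\min\{\abs{B_n},B_n^2\}\,d\nu\leq C\int\Phi\,v\min\{1,v/\sqrt n\}\,d\nu\to0.
\]
Together with~\eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:depoisson}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:donsker}]
Let $\cF_\delta=\{f-g\colon f,g\in\cF,\ \norm{f-g}_{L^2(\nu)}<\delta\}$. By~\cite[Lemma~2.3.9 and Corollary~2.3.12]{VW96}, the Donsker property implies that $\nu(\Phi>t)=o(t^{-2})$, that $\cF$ is totally bounded in $L^2(\nu)$, and that
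\[
\lim_{\delta\to0}\limsup_n\E\norm{S_n^*}_{\cF_\delta}=0.
\]
Proposition~\ref{prop:transfer}, applied to $\cF_\delta$, gives the same relation for $S_n$. The finite-dimensional distributions of $S_n$ converge by the scalar Breuer--Major theorem~\cite{BM83} and the Cram\'er--Wold device. The conclusion follows from~\cite[Theorems~1.5.4 and~1.5.7]{VW96}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bm}]
If $m\leq2$, then $\rho\in\ell^2(\Z)$, so $\mu$ has a density. In all cases, therefore, the spectral assumption of Theorem~\ref{thm:donsker} holds. A norming sequence $(\ell_j)$ embeds $E$ isometrically as a closed subspace of $\ell^\infty$. By hypothesis, the class $\{\ell_j\circ\varphi\}$ is Donsker. Theorem~\ref{thm:donsker} gives the first assertion.

We now construct the counterexample for $m\geq3$. Its spectrum is so thin that $(G_1,\dots,G_n)$ lies very close to a subspace of dimension much smaller than $n$.

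Take the natural measure on a self-similar Cantor set of dimension $2/5$. By Kahane's theorem~\cite[Chapter~17]{Kah85}, its image under almost every Brownian path has Fourier transform $O(\abs k^{-\beta})$ for every $\beta<2/5$. Fix such a path that is also H\"older continuous of order $4/9$. Let $\mu$ be the average of the image measure and its reflection. Then $\rho(k)=\int e^{ik\omega}\mu(d\omega)$ belongs to $\ell^3(\Z)\subseteq\ell^m(\Z)$. Moreover, the support of $\mu$ is covered by $Cn^{9/10}$ intervals of length $1/n$.

On each of these intervals, expand the vector $e_\omega=(e^{ik\omega})_{1\leq k\leq n}$ in its Taylor series about the center, keeping $J=\lceil\log n\rceil$ terms. The error in each coordinate is at most $1/J!$. Let $V_n\subseteq\R^n$ be spanned by the real and imaginary parts of all these Taylor coefficients, and let $P^\perp$ be the orthogonal projection onto $V_n^\perp$. Then $\dim V_n\leq Cn^{9/10}\log n$ and, for large $n$,
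\[
\E\abs{P^\perp(G_1,\dots,G_n)}^2=\int\abs{P^\perp e_\omega}^2\mu(d\omega)\leq\frac{n}{(J!)^2}\leq n^{-10}.
\]
Choose an $n^{-3}/2$-net $\mathcal X_n$ of the ball of radius $n$ in $V_n$, with $\log\abs{\mathcal X_n}\leq Cn^{9/10}\log^2n$. With probability tending to one, $(G_1,\dots,G_n)$ is within distance $n^{-3}$ of some $x\in\mathcal X_n$.

For $x\in\mathcal X_n$, put
\[
O_x=\bigcup_{k\leq n}[x_k-n^{-3},x_k+n^{-3}],\qquad f_x=n^{-1/2}\Big(\mathbf 1_{O_x}-\sum_{q<m}\langle\mathbf 1_{O_x},h_q\rangle h_q\Big).
\]
Since $\nu(O_x)\leq n^{-2}$, the subtracted coefficients are at most $1/n$ in absolute value. Let $\varphi_n=(f_x)_{x\in\mathcal X_n}$, with the maximum norm. If all of $G_1,\dots,G_n$ lie in $O_x$, the indicator contributes exactly $1$ to $S_n(f_x)$. The polynomial part contributes $O(1/n)$ in $L^1$, uniformly in $x$. Therefore
\begin{equation}\label{eq:large}
\P(\norm{S_n(\varphi_n)}\geq1/2)\to1.
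\end{equation}
For independent samples of any size $l$, Hoeffding's inequality and a union bound give
\begin{equation}\label{eq:small}
\sup_l\E\norm{S_l^*(\varphi_n)}\leq Cn^{-1/2}\sqrt{\log(2\abs{\mathcal X_n})}+mn^{-3/2}\leq Cn^{-1/20}\log n.
\end{equation}

Let $\varphi$ be the concatenation of the blocks $\varphi_{2^j}$, for large $j$. It takes values in $c_0$, has polynomial growth, and has Hermite rank at least $m$. The bounds~\eqref{eq:small} are summable along $n=2^j$. Hence $S_l^*(\varphi)$ is approximated in $L^1$ by its finite-dimensional truncations, uniformly in $l$, and the central limit theorem holds for independent copies. On the other hand, the coordinates tend to zero uniformly on compact subsets of $c_0$. So~\eqref{eq:large} shows that $(S_n(\varphi))$ is not tight.
\end{proof}

\end{document}
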